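\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Rep}[1]{\operatorname{Rep}^{#1}}
\newcommand{\et}{\widetilde e}
\newcommand{\ft}{\widetilde f}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bp}{\mathcal B}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[Categorifying $\Bp\otimes B(\Lambda_{i-1})$ with dots]
{Categorifying the level 1 perfect crystal isomorphism in type $A$
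with a product of dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vazirani realized the crystal isomorphism
$B(\Lambda_i)\simeq B^{1,1}\otimes B(\Lambda_{i-1})$ of affine type $A$
on simple modules of KLR algebras. We give a short proof of her
theorems. A single product of dots cuts both tensor factors out of a
simple module. The crystal operators are also given by dots, and the
tensor product rule follows because dots commute. The same method proves
her conjecture that the induced modules in the construction have simple
cosocle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lauda and Vazirani \cite{LV11} identified the simple modules of a
cyclotomic Khovanov-Lauda-Rouquier (KLR) algebra $R^\Lambda$ with the
nodes of the crystal $B(\Lambda)$. Losev and Webster \cite{LW} did the
same for tensor products of such crystals, using the algebras of
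\cite{Web}. In type $A^{(1)}_{\ell-1}$ there is also an isomorphism
\begin{equation}\label{eq-iso}
\mathcal T\colon B(\Lambda_i)\xrightarrow{\ \simeq\ }
\Bp\otimes B(\Lambda_{i-1})
\end{equation}
whose first factor $\Bp=B^{1,1}$ is a perfect crystal. Its
module-theoretic form is due to Vazirani \cite{V15}. To a simple
$R^{\Lambda_i}$-module $A$ she attaches a one-dimensional module $T$ and
a simple $R^{\Lambda_{i-1}}$-module $\Rc(A)$ such that
$\Ind T\boxtimes\Rc(A)$ maps onto $A$. She then shows that these
surjections are compatible with the tensor product rule for crystal
operators. Kvinge and Vazirani \cite{KV} extended this to other affine
types.

We give a short proof of the theorems of \cite{V15} for all $\ell\ge2$.
We also prove \cite[Conjecture 6.3]{V15}, of which we know no earlier
proof. The original argument analyzes the cyclotomic quotients of several
induced modules. It then derives the tensor product rule from a
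case-by-case computation of the statistic $\mathrm{jump}$, from
commutation rules for left and right crystal operators, and from a result
of \cite{V07}. We replace all of this by two formulas that locate the
relevant modules inside $A$:
\[
z_kA=T\boxtimes\Rc(A),\qquad\qquad x_n^{\ep_j(A)-1}e_jA=\et_jA .
\]
Here $x_1,\dots,x_n$ are the dots, $z_k$ is an explicit product of dots on
the first $k$ strands, and $k$ is maximal with $z_kA\ne0$. The first
formula gives the surjection. Since $z_k$ commutes with $x_n$, the two
together give the tensor product rule. The proof quotes only the general
facts in Proposition \ref{prop-facts}, which hold in every symmetrizable
type.

The ingredients have precedents. The element $z_k$ is the KLR version of
Jucys' factorization of the sum of all permutations \cite{Juc}, and it
appears for one-row partitions in the cellular basis of Hu and Mathas
\cite{HM}. Lemma \ref{lem-z} is in substance known from that setting. The
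second formula is a form of the description of
$\operatorname{End}(e_jA)$ found in \cite{Gro,Klesh,CR}. We prove both
directly. In Webster's algebras, $z_k$ arises by pulling a red strand
labelled $\Lambda_{i-1}$ across $k$ black strands and back. That picture
and the standard modules of \cite{Web,LW} suggested taking $k$ maximal,
and suggested the proof of Theorem \ref{thm-cosoc}, but we use no result
from those papers.

\section{Cartan datum and level 1 crystals}\label{sec-crystals}

Fix $\ell\ge2$ and let $I=\mathbb Z/\ell\mathbb Z$. Integers used as
elements of $I$, including the subscripts of Kronecker deltas, are read
modulo $\ell$. The simple roots $\alpha_j$, simple coroots $h_j$ and
fundamental weights $\Lambda_j$ of type $A^{(1)}_{\ell-1}$ satisfy
\[
\langle h_j,\alpha_m\rangle=2\delta_{j,m}-\delta_{j,m-1}-\delta_{j,m+1},
\qquad \langle h_j,\Lambda_m\rangle=\delta_{j,m}.
\]
Let $Q^+$ and $P^+$ be the sets of nonnegative integer combinations of the
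$\alpha_j$ and of the $\Lambda_j$, and let $|\nu|$ be the height of
$\nu\in Q^+$. For $k\ge0$ put
$\gamma_{i;k}=\alpha_i+\dots+\alpha_{i+k-1}$. A telescoping sum gives
\begin{equation}\label{eq-weight}
\langle h_j,\Lambda_i-\gamma_{i;k}\rangle
=\langle h_j,\Lambda_{i-1}\rangle+\delta_{j,i+k}-\delta_{j,i+k-1}.
\end{equation}

The crystal $\Bp$ has nodes $b_m$ for $m\in I$ and arrows
$b_{m-1}\xrightarrow{m}b_m$, so $\ep_j(b_m)=\delta_{j,m}$. Our convention
for tensor products is that of \cite{V15}. On $b\otimes b'$, the operator
$\et_j$ acts on $b$ if $\ep_j(b)>\ph_j(b')$ and on $b'$ otherwise, while
$\ft_j$ acts on $b$ if $\ep_j(b)\ge\ph_j(b')$ and on $b'$ otherwise. When
the nodes of $B(\Lambda_i)$ are labelled by $\ell$-restricted partitions,
the isomorphism \eqref{eq-iso} is
\[
\mathcal T(\lambda)=b_{i+\lambda_1-1}\otimes(\lambda_2,\lambda_3,\dots);
\]
see \cite{KKMMNN} and \cite[Section 3]{V15}. We refer to $\mathcal T$
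only to interpret the results, in Corollary \ref{cor-row}.

\section{The KLR algebra and its functors}

We work over an algebraically closed field $\Bbbk$; in \cite{V15} it is
$\mathbb C$. Let $\nu\in Q^+$ and $n=|\nu|$. The graded algebra $R(\nu)$
has the following generators: orthogonal idempotents $1_\bp$ with sum
$1$, indexed by the $\bp=(p_1,\dots,p_n)\in I^n$ with
$\sum_r\alpha_{p_r}=\nu$; dots $x_1,\dots,x_n$; and crossings
$\psi_1,\dots,\psi_{n-1}$. The dots commute with each other and with the
idempotents. With $s_r$ the transposition $(r,r+1)$, the other relations
are $\psi_r1_\bp=1_{s_r\bp}\psi_r$, $\psi_r\psi_t=\psi_t\psi_r$ for
$|r-t|>1$, and
\begin{align}
(\psi_rx_t-x_{s_r(t)}\psi_r)1_\bp&=
\begin{cases}
1_\bp& t=r,\ p_r=p_{r+1},\\
-1_\bp& t=r+1,\ p_r=p_{r+1},\\
0&\text{otherwise,}
\end{cases}\label{eq-slide}\\
\psi_r^21_\bp&=
\begin{cases}
0& p_r=p_{r+1},\\
(x_r^a+x_{r+1}^a)1_\bp& p_r=p_{r+1}\pm1,\\
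1_\bp&\text{otherwise,}
\end{cases}\label{eq-square}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})1_\bp&=
\begin{cases}
1_\bp& p_r=p_{r+2}=p_{r+1}\pm1,\ \ell>2,\\
(x_r+x_{r+2})1_\bp& p_r=p_{r+2}=p_{r+1}\pm1,\ \ell=2,\\
0&\text{otherwise.}
\end{cases}\label{eq-braid}
\end{align}
Here $a=1$ if $\ell>2$ and $a=2$ if $\ell=2$. We call the positions
$1,\dots,n$ \emph{strands}. Rotations and reflections of $I$ preserve the
relations.

Modules are graded and finite dimensional, and we ignore grading shifts.
The dots have degree $2$, so they act nilpotently. The \emph{weights} of
$M$ are the $\bp$ with $1_\bp M\ne0$. We write $M\circ N$ for the module
$\Ind M\boxtimes N$ induced from $R(\mu)\otimes R(\nu)$ to $R(\mu+\nu)$.

For $\Lambda\in P^+$, let $\mathcal I^\Lambda$ be the ideal generated by
the elements $x_1^{\langle h_{p_1},\Lambda\rangle}1_\bp$. Let
$\Rep\Lambda$ be the category of modules that it kills, and put
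$\pr_\Lambda M=M/\mathcal I^\Lambda M$. The simple $R(0)$-module $\one$
lies in every $\Rep\Lambda$.

\subsection{One-dimensional modules}
Let $T_{i;k}$ and $S_{i;k}$ be the one-dimensional modules of weights
$(i,i+1,\dots,i+k-1)$ and $(i,i-1,\dots,i-k+1)$ on which all dots and
crossings act as zero. They are the \emph{trivial} and \emph{sign}
modules. We set $T_{i;0}=\one$ and $L(i)=T_{i;1}$.

\subsection{Crystal operators}
For an $R(\nu)$-module $M$, let $e_jM$ be the sum of the spaces $1_\bp M$
with $p_n=j$, acted on by the first $n-1$ strands. Let $e_j^\vee M$ be the
sum of those with $p_1=j$, acted on by the last $n-1$ strands. Both
functors are exact. The dot on the omitted strand is a natural
endomorphism of each, and \emph{we denote it by $x$}. For simple $M$ put
\[
\et_jM=\soc e_jM,\quad \ft_jM=\cosoc(M\circ L(j)),\quad
\et^\vee_jM=\soc e^\vee_jM,\quad \ft^\vee_jM=\cosoc(L(j)\circ M),
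\]
and $\ep_j(M)=\max\{c\mid\et_j^{\,c}M\ne0\}$, with $\ep_j^\vee(M)$ defined
likewise. Note that $\Rep\Lambda$ is closed under $\et_j$.

Reversing the order of the strands, with a sign on crossings of equal
labels, is an automorphism of $R(\nu)$. It exchanges the operators with
and without $\vee$, and it reverses $\circ$. So a statement about these
operators has a \emph{mirror} version.

\begin{proposition}\label{prop-facts}
Let $j\in I$ and $\Lambda\in P^+$.
\begin{enumerate}
\item\label{f-inverse} \cite[Section 3.2]{KL09}, \cite{KL11}
For simple $M$ and $N$, the module $\et_jM$ is simple if $e_jM\neq0$, and
$\ft_jN$ is simple. Moreover $\ft_jN\cong M$ if and only if
$N\cong\et_jM$.
\item\label{f-mackey} \cite[Proposition 2.18]{KL09}, \cite{KL11}
For all $M$ and $N$ there are exact Mackey sequences, compatible with $x$,
\begin{gather}
0\to M\circ(e_jN)\to e_j(M\circ N)\to (e_jM)\circ N\to0,
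\label{eq-mackey}\\
0\to (e^\vee_jM)\circ N\to e^\vee_j(M\circ N)\to M\circ(e^\vee_jN)\to0.
\label{eq-mackey-left}
\end{gather}
In each, the left-hand term is the submodule generated by the
corresponding weight spaces of $1\otimes(M\boxtimes N)$.
\item\label{f-cyc} \cite[Section 2]{LV11}
A simple module $M$ lies in $\Rep\Lambda$ if and only if
$\ep_m^\vee(M)\le\langle h_m,\Lambda\rangle$ for all $m\in I$.
\item\label{f-phi} \cite[Sections 5--7]{LV11}
For a simple $R(\nu)$-module $M$ in $\Rep\Lambda$, put
\[
\ph_j^\Lambda(M)=\ep_j(M)+\langle h_j,\Lambda-\nu\rangle .
\]
For $c\ge0$, the module $\ft_j^{\,c}M$ lies in $\Rep\Lambda$ if and only if
$c\le\ph_j^\Lambda(M)$. In particular $\ph_j^\Lambda(M)\ge0$. With these
data the simple modules in $\Rep\Lambda$ form the crystal $B(\Lambda)$.
\end{enumerate}
\end{proposition}

Apply \eqref{f-cyc} with $\langle h_j,\Lambda\rangle=c$ and the other
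coefficients of $\Lambda$ large, and take the mirror version. For simple
$M$ this gives
\begin{equation}\label{eq-order}
x^ce_jM=0\quad\Longleftrightarrow\quad c\ge\ep_j(M).
\end{equation}
The next lemma collects three standard consequences.

\begin{lemma}\label{lem-dots}
Let $A$, $M$, $N$ be simple and let $\ep=\ep_j(A)$.
\begin{enumerate}
\item[(a)] If $\ep>0$, then $x^{\ep-1}e_jA=\et_jA$ as subspaces of $A$.
\item[(b)] If $M\circ N\onto A$, then $\ep\le\ep_j(M)+\ep_j(N)$.
\item[(c)] If $L(j)\circ N\onto A$ and $\ep>\ep_j(N)$, then
$\et_jA\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part combines \eqref{eq-mackey} with \eqref{eq-order}.

(a) Put $A'=\et_jA$, so that $A'\circ L(j)\onto A$ and
$\ep_j(A')=\ep-1$. In the sequence for $A'\circ L(j)$, the map
$x^{\ep-1}$ kills the right-hand term. Its image therefore lies in the
left-hand term, which is $A'$. Hence the nonzero module $x^{\ep-1}e_jA$ is
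simple, and so it is the socle of $e_jA$.

(b) The map $x^{\ep_j(M)+\ep_j(N)}$ kills $e_j(M\circ N)$, hence also
$e_jA$.

(c) In the sequence for $L(j)\circ N$, the map $x^{\ep-1}$ kills the
left-hand term. Its image is therefore a quotient of the right-hand term,
which is $N$. By (a), this image maps onto $\et_jA$.
\end{proof}

\section{The elements $z_t$}

Fix $i\in I$. In $R(\nu)$, define
\[
y_r=\sum_\bp x_r^{\delta_{p_r,\,i-1}}1_\bp,\qquad z_t=y_1y_2\cdots y_t .
\]
Thus $z_t$ puts one dot on each of the first $t$ strands that is labelled
$i-1$. By convention $z_0=1$ and $y_{n+1}=z_{n+1}=0$. The element $y_1$
generates $\mathcal I^{\Lambda_{i-1}}$, so
\begin{equation}\label{eq-y}
X\in\Rep{\Lambda_{i-1}}\quad\Longleftrightarrow\quad y_1X=0.
\end{equation}

By \eqref{eq-slide}, $y_ry_{r+1}$ commutes with $\psi_r$. Indeed, dots
slide freely through a crossing of distinct labels, and on equal labels
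$y_ry_{r+1}$ is a power of $x_rx_{r+1}$. It follows that $z_t$ commutes
with every generator other than $\psi_t$. So for any module $X$, the
graded subspace $z_tX$ is stable under all those generators.

The next lemma is our only other computation with the relations. Its
inductive step resembles the classification of one-dimensional modules in
\cite[Proposition 4.3]{V15}.

\begin{lemma}\label{lem-z}
Let $X$ be an $R(\nu)$-module in $\Rep{\Lambda_i}$ and let $0\le t\le n$.
Every weight of $z_tX$ begins with $(i,i+1,\dots,i+t-1)$, and
$x_1,\dots,x_t,\psi_1,\dots,\psi_{t-1}$ kill $z_tX$. That is,
$z_tX=T_{i;t}\boxtimes Z$ for a module $Z$, possibly zero, over the last
$n-t$ strands.
\end{lemma}

\begin{proof}
Rotate $I$ so that $i=0$. The case $t=0$ is empty. For $t=1$ the claim is
the definition of $\Rep{\Lambda_0}$, and $z_1X=X$.

Assume the claim for some $t$ with $1\le t<n$. Put $Y=X$ if $t=1$, and
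$Y=z_{t+1}X$ if $t\ge2$. In both cases $z_{t+1}X\subseteq Y\subseteq z_tX$,
and $Y$ is stable under $\psi_t$, the dots and the idempotents. On $Y$ we
have $p_t=t-1$ and $x_t=0$. Let $Y_j$ be the part of $Y$ where
$p_{t+1}=j$.

On $Y_{t-1}$, relation \eqref{eq-slide} reads $-x_{t+1}\psi_t=1$. Since
$x_{t+1}$ is nilpotent, $Y_{t-1}=0$. For $j\ne t-1$, the vectors of
$\psi_tY_j\subseteq Y$ have $p_t=j$, so they vanish. Thus $\psi_tY=0$, and
\eqref{eq-square} gives
\[
Y=Y_t+Y_{t-2},\qquad x_{t+1}^aY=0.
\]

For $\ell>2$ it remains to exclude $p_{t+1}=t-2$ from $z_{t+1}X$. For
$\ell=2$ we have $Y=Y_t=Y_{t-2}$, and it remains to show that $x_{t+1}$
kills $z_{t+1}X$. If $t=1$, both statements follow from $x_2^aY=0$,
because $z_2$ acts on $Y_{-1}$ as $x_2$. If $t\ge2$, then $\psi_{t-1}$,
$\psi_t$ and $x_{t-1}$ all kill $Y$. So on $Y_{t-2}$, relation
\eqref{eq-braid} with $r=t-1$ reads $0=1$ when $\ell>2$ and $0=x_{t+1}$
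when $\ell=2$. This proves both statements.
\end{proof}

\section{Main theorems}

For a simple module $A$ in $\Rep{\Lambda_i}$, put $\Rc_0(A)=A$ and
\[
\Rc_t(A)=\et^\vee_{i+t-1}\cdots\et^\vee_{i+1}\et^\vee_iA .
\]
In the proofs we rotate $I$ so that $i=0$, and we write $T_t$ for
$T_{0;t}$. Parts (1) and (3) of the first theorem contain
\cite[Theorem 6.1]{V15}.

\begin{theorem}\label{thm-exist}
Let $A$ be a simple $R(\nu)$-module in $\Rep{\Lambda_i}$.
\begin{enumerate}
\item There is a least $k\ge0$ such that $\Rc_k(A)$ is a simple module in
$\Rep{\Lambda_{i-1}}$, and $k\ge1$ if $\nu\ne0$. We write $r(A)=k$ and
$\Rc(A)=\Rc_k(A)$.
\item The number $r(A)$ is the largest $k$ with $z_kA\ne0$, and
\[
z_tA=T_{i;t}\boxtimes\Rc_t(A)\qquad\text{for }0\le t\le r(A).
\]
\item For $0\le t\le r(A)$ there is a surjection
$T_{i;t}\circ\Rc_t(A)\onto A$. In particular there is a surjection
\[
\pr_{\Lambda_i}\bigl(T_{i;r(A)}\circ\Rc(A)\bigr)\onto A .
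\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-z} we may write $z_tA=T_t\boxtimes Z_t$, with $Z_0=A$.
Strand $t+1$ of $A$ is the first strand of $Z_t$. Hence
\[
Z_{t+1}=y_1Z_t=x^ce_t^\vee Z_t,\qquad\text{where } c=\delta_{t,-1}.
\]
The second equality holds because all weights of $z_{t+1}A$ have
$p_{t+1}=t$. By \eqref{eq-y}, $Z_{t+1}=0$ if and only if
$Z_t\in\Rep{\Lambda_{-1}}$.

Suppose that $Z_t$ is simple and $Z_{t+1}\ne0$. By Lemma \ref{lem-z}, $x$
kills $Z_{t+1}$. The mirror of \eqref{eq-order} then gives
$c=\ep_t^\vee(Z_t)-1$, and the mirror of Lemma \ref{lem-dots}(a) gives
$Z_{t+1}=\et_t^\vee Z_t$.

Let $k$ be maximal with $z_kA\ne0$. If $\nu\ne0$ then $k\ge1$, as
$z_1A=A$. By induction, $Z_t=\Rc_t(A)$ for all $t\le k$. These modules are
simple, and only the last lies in $\Rep{\Lambda_{-1}}$. This proves (1)
and (2).

By Frobenius reciprocity, the inclusion $T_t\boxtimes\Rc_t(A)\subseteq A$
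gives a nonzero map $T_t\circ\Rc_t(A)\to A$. It is onto because $A$ is
simple, and it factors through $\pr_{\Lambda_0}$ because
$A\in\Rep{\Lambda_0}$.
\end{proof}

\begin{example}
On $A=T_{i;m}$ the dots vanish, and the label $i-1$ first occurs on strand
$\ell$, if at all. So $r(A)=\min\{m,\ell-1\}$.
\end{example}

The next theorem proves the conjecture of \cite{V15}, and shows that it
holds even before applying $\pr_{\Lambda_i}$.

\begin{theorem}\label{thm-cosoc}
Let $A$ be simple in $\Rep{\Lambda_i}$ and let $X=T_{i;r(A)}\circ\Rc(A)$.
Then
\[
\cosoc X\cong\cosoc\pr_{\Lambda_i}X\cong A.
\]
\end{theorem}

\begin{proof}
Put $k=r(A)$, $B=\Rc(A)$ and $X_t=T_{t;k-t}\circ B$, so that $X_0=X$. For
$t<k$, consider the sequence \eqref{eq-mackey-left} for $X_t$. Its
right-hand term is killed by $x^{\delta_{j,-1}}$, since
$B\in\Rep{\Lambda_{-1}}$. Its left-hand term is $X_{t+1}$ for $j=t$ and is
zero otherwise. So $y_1X_t\subseteq X_{t+1}\subseteq X_t$. Iterating, we
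get
\[
z_kX\subseteq X_k=1\otimes(T_k\boxtimes B).
\]

Let $\pi\colon X\onto A$ be the surjection of Theorem \ref{thm-exist}, and
let $Y\subseteq X$ be a submodule with $\pi(Y)\ne0$. Then
$\pi(z_kY)=z_kA\ne0$, so $Y\cap X_k\ne0$. Now $X_k$ is simple over the
last $n-k$ strands, and it generates $X$. Hence $Y=X$. Thus $\ker\pi$ is
the only maximal submodule of $X$. The claim for $\pr_{\Lambda_0}X$
follows, since $\pi$ factors through this quotient.
\end{proof}

The reflection $j\mapsto2i-j$ of $I$ exchanges $T_{i;k}$ with $S_{i;k}$
and $\Lambda_{i-1}$ with $\Lambda_{i+1}$. Applying it to Theorems
\ref{thm-exist} and \ref{thm-cosoc} gives \cite[Theorem 6.2]{V15} and the
other half of the conjecture.

\begin{theorem}
Let $A\ne\one$ be simple in $\Rep{\Lambda_i}$. There is a least $k\ge1$
such that
$\mathcal C(A)=\et^\vee_{i-k+1}\cdots\et^\vee_{i-1}\et^\vee_iA$ is a simple
module in $\Rep{\Lambda_{i+1}}$. For this $k$, both
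$S_{i;k}\circ\mathcal C(A)$ and
$\pr_{\Lambda_i}(S_{i;k}\circ\mathcal C(A))$ have cosocle $A$.
\end{theorem}

\subsection{Relation to the symmetric group}
The following explains the choice of $z_t$ and is not used in the proofs.
Let $i=0$, and let $L_r$ be the Jucys-Murphy elements of the symmetric
group in prime characteristic $\ell$. Under the isomorphism of \cite{BK},
the dot $x_r$ is the nilpotent part of $L_r$. So $y_r$ and $1+L_r$ differ
by a unit. Jucys' identity \cite{Juc} says that
\[
(1+L_1)\cdots(1+L_t)=\sum_{w\in\mathcal S_t}w .
\]
In this setting, $r(A)$ is the largest $k$ for which the sum of the
elements of $\mathcal S_k$ acts nontrivially on $A$, and $\Rc(A)$ is the
image of that sum.

\subsection{The crystal operators and the tensor product rule}
For simple $A$ in $\Rep{\Lambda_i}$, let $\Phi(A)$ be the pair of
isomorphism classes $(T_{i;r(A)},\Rc(A))$. The next two theorems compute
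$\Phi$ along each arrow of $B(\Lambda_i)$. Their final assertions are
\cite[Theorems 6.4 and 6.5]{V15}, and follow from the formulas for $\Phi$
by Theorem \ref{thm-exist}(3). The reflection of $I$ gives the versions
for sign modules.

\begin{theorem}\label{thm-e}
Let $A$ be simple in $\Rep{\Lambda_i}$ with $\Phi(A)=(T,B)$. If
$\et_jA\ne0$, then
\[
\Phi(\et_jA)=
\begin{cases}
(\et_jT,\,B)&\text{if }\ep_j(T)>\ph_j^{\Lambda_{i-1}}(B),\\
(T,\,\et_jB)&\text{if }\ep_j(T)\le\ph_j^{\Lambda_{i-1}}(B).
\end{cases}
\]
In particular $(\et_jT)\circ B\onto\et_jA$ in the first case, and
$T\circ(\et_jB)\onto\et_jA$ in the second.
\end{theorem}

\begin{theorem}\label{thm-f}
Let $A$ be simple in $\Rep{\Lambda_i}$ with $\Phi(A)=(T,B)$. If
$\pr_{\Lambda_i}\ft_jA\ne0$, then
\[
\Phi(\ft_jA)=
\begin{cases}
(\ft_jT,\,B)&\text{if }\ep_j(T)\ge\ph_j^{\Lambda_{i-1}}(B),\\
(T,\,\ft_jB)&\text{if }\ep_j(T)<\ph_j^{\Lambda_{i-1}}(B).
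\end{cases}
\]
In particular $(\ft_jT)\circ B\onto\ft_jA$ in the first case, and
$T\circ(\ft_jB)\onto\ft_jA$ in the second.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-e}]
Write $k=r(A)\ge1$, $\ep=\ep_j(A)\ge1$, $A_t=\Rc_t(A)$ and
$\ph_j=\ph_j^{\Lambda_{-1}}$. Note that $\ep_j(T_t)=\delta_{j,t-1}$ for
$t\ge1$. For $0\le t\le k$ we have $T_t\boxtimes A_t\subseteq A$ and
$T_t\circ A_t\onto A$. So \eqref{eq-order} and Lemma \ref{lem-dots}(b) give
\begin{equation}\label{eq-squeeze}
\ep_j(A_t)\le\ep\le\ep_j(A_t)+\ep_j(T_t).
\end{equation}

Suppose that $\ep_j(A_t)=\ep$. Then $t<n$, so $z_t$ does not involve the
last strand. Applying Lemma \ref{lem-dots}(a) to both $A$ and $A_t$, we
get
\[
z_t\,\et_jA=z_t\,x^{\ep-1}e_jA=x^{\ep-1}e_j(z_tA)
=T_t\boxtimes\et_jA_t\ne0 .
\]
By Theorem \ref{thm-exist}(2) for $\et_jA$, this means that
$t\le r(\et_jA)$ and $\Rc_t(\et_jA)\cong\et_jA_t$. Therefore
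\begin{equation}\label{eq-key}
\ep_j(A_t)=\ep\ \text{ and }\ \et_jA_t\in\Rep{\Lambda_{-1}}
\quad\Longrightarrow\quad\Phi(\et_jA)=(T_t,\,\et_jA_t).
\end{equation}
We apply this with $t=k$ or $t=k-1$.

\emph{Case 1}: $\ep_j(B)=\ep$. Taking $t=k$ in \eqref{eq-key} gives
$\Phi(\et_jA)=(T,\et_jB)$. By \eqref{eq-weight},
\[
0\le\ph_j^{\Lambda_0}(A)=\ph_j(B)+\delta_{j,k}-\delta_{j,k-1}.
\]
So $\ph_j(B)\ge1$ if $j=k-1$. For every $j$, then, $\ep_j(T)\le\ph_j(B)$.

\emph{Case 2}: $\ep_j(B)<\ep$. By \eqref{eq-squeeze} with $t=k$, we have
$j=k-1$. Then $\ep_j(T_{k-1})=0$, and \eqref{eq-squeeze} with $t=k-1$ gives
$\ep_j(A_{k-1})=\ep$. Since $A_{k-1}\cong\ft_j^\vee B$ is a quotient of
$L(j)\circ B$, Lemma \ref{lem-dots}(c) gives $\et_jA_{k-1}\cong B$. Taking
$t=k-1$ in \eqref{eq-key} gives
\[
\Phi(\et_jA)=(T_{k-1},B)=(\et_jT,B).
\]
Finally, $\ft_jB\cong A_{k-1}$ is not in $\Rep{\Lambda_{-1}}$, by the
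minimality of $k$. Hence $\ph_j(B)=0<1=\ep_j(T)$.

The two cases lead to opposite inequalities between $\ep_j(T)$ and
$\ph_j(B)$, so they are exactly the two cases of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-f}]
Let $\Phi(\ft_jA)=(T',B')$, and apply the preceding proof to $\ft_jA$. In
Case 1 we have $T=T'$ and $B=\et_jB'$, with
$\ph_j(B)=\ph_j(B')+1>\ep_j(T)$. In Case 2 we have $T=\et_jT'$ and $B=B'$,
with $\ph_j(B)=0\le\ep_j(T)$. Now use Proposition
\ref{prop-facts}\eqref{f-inverse}.
\end{proof}

\begin{corollary}\label{cor-row}
The isomorphism $\mathcal T$ sends $A$ to $b_{i+r(A)-1}\otimes\Rc(A)$. If
$A$ is labelled by the $\ell$-restricted partition $\lambda$, then
$r(A)=\lambda_1$ and $\Rc(A)$ is labelled by
$(\lambda_2,\lambda_3,\dots)$.
\end{corollary}

\begin{proof}
The two maps agree at $\one$. We have $\ep_j(T_{i;k})=\ep_j(b_{i+k-1})$
for $k\ge1$. This also holds for $k=0$ and $j=i$, which covers the only
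arrow leaving $\one$. By Theorem \ref{thm-f}, both maps therefore respect
every arrow of $B(\Lambda_i)$, so they agree everywhere. This gives the
label of $\Rc(A)$, and comparing heights gives $r(A)=\lambda_1$.
\end{proof}

\subsection{Other parameters and types}
For Rouquier's more general graded KLR algebras of type
$A^{(1)}_{\ell-1}$, the relations used in Lemma \ref{lem-z} change only by
nonzero scalars and by multiples of $x_t$, which vanishes on $Y$. The
proofs are therefore the same. We have not treated the other affine types
of \cite{KV}, for which Lemma \ref{lem-z} would have to be replaced.

\end{document}
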